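\documentclass[11pt,twoside,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rd}{\mathbb{R}^{3}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jx}{\langle x\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Bound states of Dirac--Coulomb atoms]{Absence of bound states for weakly interacting Dirac--Coulomb atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Ravenhall predicted in 1951 that the interaction between the electrons destroys the bound states of the Dirac--Coulomb operator. We prove this for weak interaction, every nuclear coupling below $\sqrt3/2$, and states of finite potential energy. For two electrons, all of the infinitely many eigenvalues below the ionization threshold disappear at once. For $N$ electrons, every level below that threshold with binding energy less than $2mc^2$ disappears.
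\end{abstract}

\maketitle

\section{Introduction}

This paper is about the eigenvalues of Dirac operators for several electrons. With $m=c=\hbar=1$, the operator for one electron is
$$h=D+\beta-\frac{\nu}{|x|},\qquad D=-i\alpha\cdot\nabla,\qquad
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},$$
where the $\sigma_j$ are the Pauli matrices.

For $0<\nu<1$ this operator has a distinguished self-adjoint realization, singled out by the finiteness of the potential energy \cite{W,N,KW}. Esteban and Loss \cite{EL} constructed it from a Hardy--Dirac inequality, and Arrizabalaga \cite{A} extended their construction to diagonal potentials with two different weights. Its eigenvalues $\lambda_1<\lambda_2<\dots$ increase to $1$, and
$$\lambda_1=\gamma:=\sqrt{1-\nu^2},\qquad \lambda_2=\sqrt{(1+\gamma)/2},\qquad\text{so that}\quad 2\lambda_2>1+\gamma .$$
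We fix $0<\nu<\sqrt3/2$, which corresponds to atomic numbers up to $118$. Then $\gamma>1/2$, and $h$ is self-adjoint on $H^1(\Rd,\C^4)$ with essential spectrum $\R\setminus(-1,1)$; see \cite{LR,T}.

For $N\geq2$ electrons the Dirac--Coulomb operator is
$$H_\kappa=H_0+\kappa W,\qquad H_0=\sum_{j=1}^Nh_j,\qquad W=\sum_{i<j}\frac1{|x_i-x_j|},$$
acting on antisymmetric functions. Let $\Sigma_N$ be $1$ plus the sum of the $N-1$ lowest eigenvalues of $h$, counted with multiplicity. This is the ionization threshold of $H_0$, and $\Sigma_2=1+\gamma$. The operator $H_0$ has infinitely many eigenvalues below $\Sigma_N$. They are embedded in the continuous spectrum, because one electron can fall to a negative energy while another one takes up the difference. Brown and Ravenhall \cite{BR} argued that the interaction produces such transitions, and hence that $H_\kappa$ has no bound states. This is the usual reason for replacing $H_\kappa$ by a projected operator \cite{Su}, which does have eigenvalues \cite{MS}. Numerical evidence for the prediction is given in \cite{PBK}.

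The basic spectral questions about $H_\kappa$ are collected in Derezi\'nski's list of open problems \cite{De}. Essential self-adjointness and absence of eigenvalues for two electrons were announced in \cite{OKY}. Deckert and Oelker \cite{DO} pointed out a gap in the self-adjointness argument, and constructed an extension of finite potential energy in a bounded external field. We do not know of an established proof of the prediction for any $\kappa\neq0$. Note that it is false for $\kappa=0$.

We prove the following statements for eigenfunctions of finite potential energy, and more generally for those in the domain of Definition \ref{def:dom}.
\begin{itemize}
\item[(A)] If $N\geq2$ and $I\subset(N-2,\Sigma_N)$ is compact, then $H_\kappa$ has no eigenvalue in $I$ for all sufficiently small $\kappa\neq0$ (Theorem \ref{thm:N}).
\item[(B)] If $N=2$ and $E_0>0$, then $H_\kappa$ has no eigenvalue in the whole interval $[E_0,\Sigma_2)$ for all sufficiently small $\kappa\neq0$ (Theorem \ref{thm:two}).
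\end{itemize}
The Coulomb singularities are not regularized, and no non-vanishing condition of golden rule type is assumed. The bound on $\kappa$ comes from compactness, so we cannot say whether it covers the physical value $\kappa\approx1/137$.

There are two difficulties. First, $H_0$ is not elliptic and $W$ is not $H_0$-bounded, so the usual theory of embedded eigenvalues \cite{Si,AHS} does not apply directly. In Section \ref{sec:Mourre} we prove an estimate of Mourre type \cite{M} whose error is measured in $H^{-1}$, a norm in which $\kappa W$ is small by Hardy's inequality. In Section \ref{sec:decay} we deduce analyticity and decay of eigenfunctions, in the spirit of \cite{MW,CT}.

Second, perturbation theory treats one level at a time, while (B) concerns infinitely many. In Section \ref{sec:abs} we find an obstruction at spatial infinity which is not perturbative. Suppose that one electron is in the ground state and the other is far away with energy $\lambda$. The wave function then decays at the rate $\sqrt{1-\lambda^2}$. The same rate belongs to the energy $-\lambda$, with the inner electron lifted to the continuum energy $\gamma+2\lambda$. The dipole part of $W$ couples these two configurations, and we show that the coupling never vanishes. As a result, the leading term of the tail of an eigenfunction must be zero. Section \ref{sec:ex} contains examples.

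Constants may depend on $\nu$ and $N$. Inner products are linear in the second argument, and we write $X=(x_1,\dots,x_N)$, $\jx=(1+|x|^2)^{1/2}$, $r=|x|$ and $\omega=x/|x|$.

\section{Mourre estimate}\label{sec:Mourre}

\begin{definition}\label{def:dom}
Let $\Hs$ be the antisymmetric subspace of $L^2(\R^{3N},(\C^4)^{\otimes N})$ and let $\mathcal U=W+\sum_j|x_j|^{-1}$. We denote by $\D_\kappa$ the closure, in the norm $\|\psi\|+\|H_\kappa\psi\|$, of
$$\Big\{\psi\in\Hs:\ \int\mathcal U|\psi|^2<\infty,\quad H_\kappa\psi\in\Hs\Big\},$$
where $H_\kappa\psi$ is taken in the sense of distributions. Eigenfunctions of $H_\kappa$ are always understood to lie in $\D_\kappa$.
\end{definition}

Put $B=\sum_j\beta_j$. Let $P_s$ be the joint spectral projection of $h_1,\dots,h_N$ for the set
$\{\e\in\R^N:\ \e_j>0\text{ for all }j,\ \sum_j\e_j\leq s\}$. The main result of this section is the following.

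\begin{thm}\label{thm:Mourre}
For every $\eta>0$ there is a constant $C$ such that, for all $E\in[N-2,N]$ and $v\in L^2$,
$$\la v,Bv\ra\leq(N-2+\eta)\|v\|^2+C\|(H_0-E)v\|_{H^{-1}}^2+2\|P_{E+\eta}v\|^2 .$$
\end{thm}

We start with one electron. Fix a continuous function $b:\R\to[-1,1]$ with $b(\e)=1/\e$ for $|\e|\geq1$ and $b=1$ on $[0,1]$.

\begin{lem}\label{lem:one}
For every $\eta>0$ there is a constant $C$ such that
$$\beta\leq b(\e)+\eta+C\,\frac{(h-\e)^2}{h^2+\e^2}\qquad\text{for all }\e\in\R .$$
\end{lem}

\begin{proof}
Suppose not. After projecting onto narrow spectral intervals of $h$, we obtain numbers $\e_l$ and unit vectors $v_l\in H^1$ with
$$\|(h-\e_l)v_l\|=o(|\e_l|),\qquad \la v_l,\beta v_l\ra\geq b(\e_l)+\eta/2 .$$
No subsequence of $\e_l$ converges in $(-1,1]$, because $h$ has no spectrum in $(-1,\gamma)$ and $b=1$ on $[0,1]$. We may therefore assume that $m_l=1/|\e_l|\to m\in[0,1]$ and that $\e_l$ has a fixed sign $s$. After a unitary dilation,
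\begin{equation}\label{eq:weyl}
(D+m_l\beta-\nu/|x|-s)v_l\to0\quad\text{in }L^2 .
\end{equation}
The dilated sequence is bounded in $H^1$, since $\|\nabla v\|\leq C\|hv\|$.

Any weak limit $v\in H^1$ solves $(D+m\beta-\nu/|x|)v=sv$. The virial theorem gives $s\|v\|^2=m\la v,\beta v\ra$. If $v\neq0$, then $m=1$ and $\beta v=sv$, so that $Dv=\nu v/|x|$. The two sides of this equation lie in opposite eigenspaces of $\beta$, which is a contradiction. Thus $v_l\rightharpoonup0$ in $H^1$, and so $\int|v_l|^2/|x|\to0$. Now pair \eqref{eq:weyl} with $\beta v_l$ and take the real part. As $D$ anticommutes with $\beta$, we get $\la v_l,\beta v_l\ra\to sm=\lim b(\e_l)$, contrary to the choice of $v_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Mourre}]
For $\e\in\operatorname{spec}(h)^N$ put
$$q=\frac{(\sum_j\e_j-E)^2}{|\e|^2},\qquad e_i=E-\sum_{j\neq i}\e_j .$$
Given a large $\Lambda$, let $b_i=b(e_i)$ if $\sum_{j\neq i}\e_j^2\leq\Lambda^2(1+e_i^2)$, and $b_i=1$ otherwise. In the first case $(\e_i-e_i)^2/(\e_i^2+e_i^2)\leq C_\Lambda q$, because $|\e_i|\geq\gamma$. Neither $e_i$ nor the choice of case depends on $\e_i$. Diagonalizing the $h_j$ with $j\neq i$ and using Lemma \ref{lem:one}, we obtain
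$$\beta_i\leq b_i+\frac{\eta}{2N}+Cq,$$
where the right side is evaluated at $\e=(h_1,\dots,h_N)$. Since $h$ has domain $H^1$, we have $\la v,qv\ra\leq C\|(H_0-E)v\|^2_{H^{-1}}$. Also $\sum b_i\leq N$. It is therefore enough to choose $\Lambda$ and $q_0>0$ so that
\begin{equation}\label{eq:scalar}
\sum_ib_i\leq N-2+\eta/2
\end{equation}
whenever $q\leq q_0$ and $\e$ is outside the set defining $P_{E+\eta}$.

Let $|\e|\geq\Lambda$. If $\Lambda$ is large and $q_0$ is small, then $|\sum\e_j|$ is small compared with $|\e|$. The largest and the smallest coordinate then have opposite signs, and $|e_i|\geq c_N|\e|$ for both indices. For these two indices $b_i\leq1/(c_N\Lambda)$, which gives \eqref{eq:scalar}.

Fix this $\Lambda$ and let $|\e|\leq\Lambda$. Then $b_i=b(e_i)$ for all $i$. By compactness it suffices to prove $\sum b(\e_j)\leq N-2$ when $\sum\e_j=E$ and some coordinate is $\e_i=-L\leq-1$. The numbers $t_j=(\e_j-1)_+$ satisfy $\sum_{j\neq i}t_j\geq E+L-(N-1)\geq L-1$. Since $t/(1+t)$ is increasing and subadditive,
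$$\sum_j\big(1-b(\e_j)\big)\geq1+\frac1L+\sum_{j\neq i}\frac{t_j}{1+t_j}\geq1+\frac1L+\frac{L-1}{L}=2 .\qedhere$$
\end{proof}

Let $A$ be the generator of dilations, $(e^{itA}v)(X)=e^{3Nt/2}v(e^tX)$, and let $M=H_\kappa-B$. Then $Me^{itA}=e^te^{itA}M$.

\begin{lem}\label{lem:dom}
The operator $H_\kappa$ is closed and symmetric on $\D_\kappa$. This domain contains $\Hs\cap H^1$. It is invariant under rotations, dilations, and multiplication by bounded symmetric Lipschitz functions. If $f$ is bounded and analytic in $|\Im a|<2$, then $f(A)\D_\kappa\subset\D_\kappa$ and $Mf(A)=f(A-i)M$ on $\D_\kappa$.
\end{lem}

\begin{proof}
Let $S_\eta$ be convolution with a nonnegative mollifier which is radial in each $x_j$. By Newton's theorem $S_\eta\mathcal U\leq\mathcal U$, so $S_\eta\to1$ strongly in $L^2(\mathcal U\,dX)$. Let $V$ be the total potential. For $\psi,v\in\D_\kappa$ of finite potential energy,
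$$\la H_\kappa\psi,S_\eta v\ra-\la S_\eta\psi,H_\kappa v\ra=\la V\psi,S_\eta v\ra-\la S_\eta\psi,Vv\ra\to0 .$$
This proves the symmetry. The inclusion of $\Hs\cap H^1$ follows from Hardy's inequality. The three operations preserve finite potential energy and are bounded in the graph norm.

Finally, for $s>0$ we can write $f_s(a):=f(a)e^{-sa^2}=\int c(t)e^{ita}dt$ with $|c(t)|\leq C_se^{-3|t|/2}$. Integrating $Me^{itA}=e^te^{itA}M$ against $c$ gives the last assertion for $f_s$. Let $s\to0$ and use that $M$ is closed.
\end{proof}

For $|\tau|\leq1/2$ we put
$$z=e^{i\tau},\qquad L_\tau=M+z(B-E).$$

When $N=2$ we need more notation. We write $X=(x,y)$ and $\lambda=E-\gamma$. Let $\phi_1,\phi_2$ be an orthonormal basis of $\ker(h-\gamma)$. Each $\phi_s$ is $|y|^{\gamma-1}e^{-\nu|y|}$ times a smooth function of $y/|y|$, so $\phi_s^z(y)=z^{3/2}\phi_s(zy)$ is well defined, and
$$(D-\nu/|y|+z\beta)\phi_s^z=z\gamma\phi_s^z,\qquad \la\phi_s^{\bar z},\phi^z_{s'}\ra=\delta_{ss'} .$$
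For $v\in L^2(\R^6)$ the partial inner product $u=\la\phi^{\bar z},v\ra_y$ is a function of $x$ with values in $\C^4\otimes\C^2$. We set
$$\Pi_y^zv=u\otimes\phi^z=\sum_su_s(x)\otimes\phi_s^z(y),$$
define $\Pi^z_x$ in the same way, and omit $z$ when $z=1$. If $|\xi(y)|\leq(1+|y|^{\gamma-1})e^{-c|y|}$ with $c>0$, then
\begin{equation}\label{eq:multi}
\big\|(W-\jx^{-1})\xi\big\|_{L^2(dy)}\leq C_c\,\jx^{-2}.
\end{equation}
For large $x$ this follows by expanding $W$ in $|y|<|x|/2$, and for bounded $x$ it follows from $\gamma>1/2$. For $v\in\D_\kappa$, testing against products gives
\begin{equation}\label{eq:proj}
\big(D-\nu/|x|+z(\beta-\lambda)\big)u=\la\phi^{\bar z},(L_\tau-\kappa W)v\ra_y .
\end{equation}
By \eqref{eq:multi} the right side is in $L^2$. Hence $\|u\|_{H^1}\leq C(\|v\|+\|L_\tau v\|)$.

\begin{cor}\label{cor:est}
Assume that either
\begin{itemize}
\item[(I)] $N\geq2$ and $I$ is a compact subset of $(N-2,\Sigma_N)$, or
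\item[(II)] $N=2$ and $I=[1,1+\gamma)$.
\end{itemize}
There are $\tau_0\in(0,1/2)$ and $\kappa_0>0$ such that the following holds for $|\tau|\leq\tau_0$, $|\kappa|\leq\kappa_0$, $E\in I$ and $v\in\D_\kappa$. For every bounded injective operator $K$,
\begin{gather}
\|v\|^2\leq C\big(|\la v,(E-B)v\ra|+\|L_\tau v\|^2+\|Kv\|^2\big),\label{eq:a}\\
\|v\|\leq C\big(|\tau|^{-1}\|L_\tau v\|+\|Kv\|\big)\qquad(\tau\neq0).\label{eq:b}
\end{gather}
Here $C$ depends on $I$ and $K$, and in case {\rm(II)} also on $E$. In case {\rm(II)} we also have, with $C$ independent of $E$,
\begin{equation}\label{eq:c}
\|v\|\leq C\big(|\tau|^{-1}\|L_\tau v\|+\|\Pi_yv\|\big)\qquad(\tau\neq0).
\end{equation}
\end{cor}

\begin{proof}
Hardy's inequality and duality give $\|Wv\|_{H^{-1}}\leq C\|v\|$. Hence
$$\|(H_0-E)v\|_{H^{-1}}\leq\|L_\tau v\|+C(|\tau|+|\kappa|)\|v\| .$$
Use Theorem \ref{thm:Mourre} with a small $\eta$, and let $P=P_{\sup I+\eta}$. For small $\tau$ and $\kappa$ we get
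\begin{equation}\label{eq:d}
\|v\|^2\leq C\big(|\la v,(E-B)v\ra|+\|L_\tau v\|^2+\|Pv\|^2\big).
\end{equation}
By symmetry of $M$, $\Im\la v,L_\tau v\ra=\sin\tau\,\la v,(B-E)v\ra$. So \eqref{eq:b} follows from \eqref{eq:a}. In case (II) we have $P\leq\Pi_x+\Pi_y$, because $2\lambda_2>1+\gamma$. Since $\|\Pi_xv\|=\|\Pi_yv\|$, \eqref{eq:d} gives \eqref{eq:c}.

Suppose that \eqref{eq:a} fails along unit vectors $v_l$. Then $Kv_l\to0$, so $v_l\rightharpoonup0$. In case (I) the projection $P$ has finite rank on $\Hs$, by the definition of $\Sigma_N$. This contradicts \eqref{eq:d}.

In case (II) the corresponding functions $u_l$ tend to zero weakly in $H^1$, so $\||x|^{-1/2}u_l\|\to0$. Pair \eqref{eq:proj} with $\beta u_l$ and take the real part. Using \eqref{eq:multi}, we find $(1-\lambda)\|u_l\|^2\to0$. As $\|\Pi_y-\Pi_y^z\|\leq C|\tau|$, it follows that $\limsup\|Pv_l\|\leq C\tau_0$. This contradicts \eqref{eq:d} if $\tau_0$ is small, independently of $E$.
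\end{proof}

\section{Analyticity and Decay of Eigenfunctions}\label{sec:decay}

In this section $H_\kappa\psi=E\psi$, with $E$ and $\kappa$ as in Corollary \ref{cor:est}.

\begin{pro}\label{pro:an}
The function $\psi_\theta=e^{i\theta A}\psi$ is analytic in $|\Im\theta|<\tau_0$ with values in $\D_\kappa$, and $(M+e^\theta(B-E))\psi_\theta=0$.
\end{pro}

\begin{proof}
We have $M\psi=(E-B)\psi$ and $\la M\psi,e^{itA}\psi\ra=e^t\la\psi,e^{itA}M\psi\ra$. Since $B$ commutes with $A$, this gives $\la\psi,e^{itA}(E-B)\psi\ra=0$ for all $t$. Therefore $\la v,(E-B)v\ra=0$ whenever $v=f(A)\psi$ with $f$ bounded.

Take $f(a)=e^{sa}/(1+\eta e^{sa})$ with $|s|\leq1/2$ and $\eta>0$. Then $|f(a-i)-f(a)|\leq C|s|f(a)$, so Lemma \ref{lem:dom} gives $\|L_0v\|\leq C|s|\|v\|$. For small $s$, \eqref{eq:a} with $K=e^{-|A|}$ yields $\|v\|\leq C\|\psi\|$. Letting $\eta\to0$, we see that $\psi_\theta$ is analytic in some strip $|\Im\theta|<2s_0$. In any strip of analyticity, Lemma \ref{lem:dom} with $f(a)=e^{i\theta a-\eta a^2}$ and $\eta\to0$ shows that $\psi_\theta$ lies in $\D_\kappa$ and satisfies the equation.

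Let $i\tau$ be inside such a strip, with $s_0\leq|\tau|\leq\tau_0$, and put $v_n=(iA)^n\psi_{i\tau}/n!$. Differentiating the equation, we get
$$L_\tau v_n=-z(B-E)\sum_{j<n}\frac{v_j}{(n-j)!} .$$
Also $\|Kv_n\|\leq\|v_{n-1}\|$. By \eqref{eq:b}, $\|v_n\|\leq C\sum_{j<n}\|v_j\|$, and so $\|v_n\|\leq(1+C)^n\|v_0\|$ with $C$ independent of $\tau$. Hence the strip can be enlarged in steps of a fixed size up to $\tau_0$.
\end{proof}

The next lemma transfers decay from complex angles to the real one.

\begin{lem}\label{lem:PL}
Let $v_\theta=e^{i\theta A}v$ be analytic near the strip $|\Im\theta|\leq\tau\leq1/2$. If $F\geq0$ is continuous and homogeneous of degree one and $s\in\R$, then
$$\|e^F(1+F)^sv\|\leq C_s\max_\pm\|e^{F\cos\tau}(1+F)^sv_{\pm i\tau}\| .$$
\end{lem}

\begin{proof}
For a compactly supported unit vector $\Phi$, consider
$$\la\Phi,\exp(e^\theta F)(1+e^\theta F)^sv_\theta\ra .$$
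On the edges of the strip this is bounded by the right side, because real dilations are unitary. Inside it is $O(\exp(Ce^{|\Re\theta|}))$. The Phragm\'en--Lindel\"of theorem applies, since the strip has width less than $\pi$.
\end{proof}

For the rest of the section we are in case (II), and $0<\nu-\kappa<\sqrt3/2$. Put
$$\Psi=\psi_{i\tau},\qquad u^z=\la\phi^{\bar z},\Psi\ra_y,\qquad Q^z=(1-\Pi_x^z)(1-\Pi_y^z),\qquad W'=W-\frac1{|x|}.$$
Equation \eqref{eq:proj} becomes
\begin{equation}\label{eq:u}
\Big(D-\frac{\nu-\kappa}{|x|}+z(\beta-\lambda)\Big)u^z=f^z:=-\kappa\la\phi^{\bar z},W'\Psi\ra_y .
\end{equation}

\begin{pro}\label{pro:wt}
There are $\tau_1\in(0,\tau_0)$, $\delta\in(0,\nu/16)$, $\kappa_1>0$ and $C$, all independent of $E$, with the following property. If $\tau=\pm\tau_1$, $|\kappa|\leq\kappa_1$, and $g:[0,\infty)\to\R$ is Lipschitz with $|g'|\leq\delta$, then
\begin{equation}\label{eq:wt}
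\|e^{g(r_>)+\delta r_<}Q^z\Psi\|+\|e^{g(|x|)}f^z\|_{L^2(|x|>1)}\leq C\|e^{g(|x|)}\jx^{-2}u^z\| .
\end{equation}
Here $r_>=\max(|x|,|y|)$ and $r_<=\min(|x|,|y|)$. In particular,
\begin{equation}\label{eq:H1}
\|\Psi\|+\|u^z\|_{H^1}\leq C\|u^z\| .
\end{equation}
\end{pro}

\begin{proof}
Denote the norm on the right of \eqref{eq:wt} by $Y$. By approximation we may assume that $g$ is bounded below. Since $(1-Q^z)\Psi\in H^1$, the function $v=Q^z\Psi$ lies in $\D_\kappa$. The operator $L_\tau-\kappa W$ commutes with $Q^z$, so
$$L_\tau v=\kappa(1-Q^z)Wv-\kappa Q^zW(1-Q^z)\Psi .$$
Let $G=\min(g(r_>)+\delta r_<,\,n)$. By the decay of $\phi^z$ and \eqref{eq:multi}, the operators $e^GQ^ze^{-G}$ and $e^G(1-Q^z)We^{-G}$ are uniformly bounded. Moreover,
$$Q^zW(u^z\otimes\phi^z)=Q^z(W-\jx^{-1})(u^z\otimes\phi^z),\qquad G\leq g(|x|)+2\delta|y| .$$
So \eqref{eq:multi} gives $\|e^GQ^zW\Pi_y^z\Psi\|\leq CY$. The same bound holds for $\Pi^z_x\Psi$ by antisymmetry, and for $\Pi_x^z\Pi^z_y\Psi$ on replacing $u^z$ by $\Pi_x^zu^z$. Consequently
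$$\|L_\tau e^Gv\|\leq C(\delta+|\kappa|)\|e^Gv\|+CY .$$
Since $\Pi^z_yv=0$, we can write
$$\Pi_ye^Gv=\Pi_y\big(e^{G(x,y)}-e^{G(x,0)}\big)v+e^{G(x,0)}(\Pi_y-\Pi^z_y)v .$$
This has norm at most $C(\delta+\tau_1)\|e^Gv\|$. Apply \eqref{eq:c} to $e^Gv$. Choose first $\tau_1$ small, and then $\delta$ and $\kappa_1$ small compared with $\tau_1$. We obtain $\|e^Gv\|\leq CY$, and we let $n\to\infty$.

To estimate $f^z$, write $\Psi=u^z\otimes\phi^z+v+\Pi^z_x(1-\Pi^z_y)\Psi$. The density $\phi_s^{\bar z}(y)^*\phi^z_{s'}(y)$ is radial with integral $\delta_{ss'}$. By Newton's theorem $\la\phi^{\bar z},W'\phi^z\ra_y$ decays exponentially, which handles the first term. For the other two terms use the bound
$$|\la\phi^{\bar z},W'\Phi\ra_y|\leq C\|e^{-\nu|y|/2}\Phi(x,\cdot)\|_{L^2(dy)},\qquad|x|>1 .$$
For the second term, note that $g(|x|)\leq g(r_>)+\delta|y|$. The third term is, up to sign, the product of $\phi^z(x)$ and $((1-\Pi^z)u^z)(y)$. It contributes at most $Ce^{g(0)}\|e^{-\nu|x|/2}u^z\|\leq CY$. Finally, \eqref{eq:H1} follows from the case $g=0$ and \eqref{eq:proj}.
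\end{proof}

We recall the separation of variables for $h$; see \cite[Sections 4.6 and 7.4]{T}. A partial wave has the form $r^{-1}(F\Omega_{n,m},\,iG\Omega_{-n,m})$, where $n\in\Z\setminus\{0\}$ and the spinor harmonics $\Omega_{n,m}=-\sigma\cdot\omega\,\Omega_{-n,m}$ form an orthonormal basis of $L^2(S^2,\C^2)$. The equation $(h-\e)\chi=0$ becomes
\begin{equation}\label{eq:rad}
F'+\frac nrF=\Big(\e+1+\frac\nu r\Big)G,\qquad G'-\frac nrG=-\Big(\e-1+\frac\nu r\Big)F .
\end{equation}
It is solved by confluent hypergeometric functions, whose asymptotics give the following facts. Put $k(\e)=\sqrt{1-\e^2}$ and $\mu(\e)=\nu\e/k(\e)$.
\begin{itemize}
\item For $|\e|<1$ there are solutions
$$e^{\mp k(\e)r}r^{\pm\mu(\e)}\big((1+\e,\mp k(\e))+o(1)\big)$$
as $r\to\infty$ in the sector $|\arg r|\leq1/2$.
\item The regular solution, which is of order $r^{\sqrt{n^2-\nu^2}}$ at the origin, is entire in $\e$ and gives a spinor in $H^1_{\rm loc}$. Its product with $e^{-k(\e)r}r^{\mu(\e)}$ converges as $r\to+\infty$, locally uniformly for $\e$ in a complex neighborhood of $(-1,1)$.
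\item For $\e>1$ the regular solution is bounded. For any $c>0$ it is $O(e^{cr})$, locally uniformly for complex $\e$ close enough to $(1,\infty)$.
\end{itemize}
For the electron $x$ we use these facts with $\nu-\kappa$ in place of $\nu$, and we write $k=k(\lambda)$, $\mu=\mu(\lambda)$ and $t=k/(1+\lambda)$.

\begin{pro}\label{pro:tail}
In the situation of Proposition \ref{pro:wt}, assume that $k<\delta/8$ and that $\psi$ has a definite total angular momentum. Then $u=\la\phi,\psi\ra_y$ satisfies
\begin{equation}\label{eq:tail}
u(x)=e^{-kr}r^{\mu-1}\big(u_\infty(\omega)+o(1)\big),\qquad u_\infty=(\zeta,\ it\,\sigma\cdot\omega\,\zeta),
\end{equation}
uniformly in $\omega$, for a smooth $\zeta:S^2\to\C^2\otimes\C^2$. Moreover,
\begin{equation}\label{eq:rest}
e^{k|x|+c|y|}\jx^{1-\mu}(1-\Pi_y)\psi\in L^2\qquad\text{for some }c>0 .
\end{equation}
If $u_\infty=0$, then $u^z(x)=O(e^{-\delta|x|/2})$ at infinity.
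\end{pro}

\begin{proof}
In this proof constants may depend on $\psi$. Only finitely many partial waves occur in $u^z$ and $f^z$. Let $w(r)$ and $f(r)$ be the vectors of their radial components, and let $J(r)=e^{-kr\cos\tau}r^\mu$. Variation of constants in \eqref{eq:u} gives $w=J_-c_-+J_+c_+$. Here $J_\mp$ are the decaying and growing solutions, of size $J^{\pm1}$, and
$$|c_-'|\leq C|f|/J,\qquad |c_+'|\leq C|f|J .$$
Since $w$ is bounded at infinity, $c_+(\infty)=0$.

Take $R_1$ so large that $-\delta/2\leq J'/J<0$ on $[R_1,\infty)$. Let $\rho>0$ satisfy $|\rho'/\rho|\leq\delta/2$ there, and suppose that $S=\sup_{r\geq R_1}|w|/\rho$ is finite. Then \eqref{eq:wt} with $g(r)=-\delta|r-R|$ gives
\begin{equation}\label{eq:f}
\int_R^{R+1}|f|\leq CSR^{-2}\rho(R)+C(R_1)e^{-\delta R},\qquad R\geq R_1,
\end{equation}
where the first constant is independent of $R_1$, and both are independent of $\rho$. Take $\rho=\max(J,\eta)$ with $\eta>0$, and insert \eqref{eq:f} into
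$$|w(r)|\leq C(R_1)J(r)+CJ(r)\int_{R_1}^r\frac{|f|}J+\frac C{J(r)}\int_r^\infty|f|J .$$
As $\rho/J$ is nondecreasing and $\rho J$ is nonincreasing, we get $S\leq C(R_1)+CS/R_1$. Taking $R_1$ large and then $\eta\to0$ shows that $|w|\leq CJ$. By \eqref{eq:f} with $\rho=J$, the function $c_-$ has a limit and $c_+=o(J^2)$.

If $c_-(\infty)=0$, then $|w(r)|\leq CJ(r)\int_r^\infty|f|/J$. We repeat the argument with $\rho=\max(e^{-\delta r/2},\eta J)$, for which $\rho/J$ is nonincreasing, and obtain $|w|\leq Ce^{-\delta r/2}$.

Let $w_0$ be the vector of radial components of $u$. By Proposition \ref{pro:an} and the Paley--Wiener theorem in the variable $\log r$, it extends analytically to a neighborhood of $|\arg r|\leq\tau_1$, it is $O(|r|^{-1/2})$ in this sector, and $w(r)=z^{1/2}w_0(zr)$. The function $e^{kr}r^{-\mu}w_0(r)$ grows at most exponentially in the sector and has a limit along each edge. By the Phragm\'en--Lindel\"of theorem the two limits agree and are attained uniformly in the sector. This proves \eqref{eq:tail}. It also shows that $u_\infty=0$ implies $c_-(\infty)=0$, which gives the last assertion.

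Finally, use \eqref{eq:wt} with $g(r)=kr\cos\tau+(1-\mu)\log(r+r_0)$, where $r_0$ is large. Its right side is finite because $|w|\leq CJ$. Put $Q=(1-\Pi_x)(1-\Pi_y)$ and apply Lemma \ref{lem:PL} to $Q\psi$, with $F=kr_>+\delta r_<$. We get
$$e^{kr_>+\delta r_<}(1+r_>)^{1-\mu}Q\psi\in L^2 .$$
Hence $Q\psi$ satisfies the bound in \eqref{eq:rest} with $c=k/2$. So does $\Pi_x(1-\Pi_y)\psi$, by antisymmetry, \eqref{eq:tail} and $k<\nu$.
\end{proof}

\section{Absence of Eigenvalues}\label{sec:abs}

For $\e>1$ let $\xi_\e$ denote the four regular solutions of $(h-\e)\xi=0$ with $n=-2$, and let $F,G$ be their real radial functions. Up to a constant factor, $\Omega_{-2,m}(\omega)=\sum_j\omega_ja_{j,m}$, where the four triples $(a_{1,m},a_{2,m},a_{3,m})$ form an orthonormal basis of
$$\Big\{a\in(\C^2)^3:\ \sum_j\sigma_ja_j=0\Big\}.$$
Let $T_j$ be the $4\times2$ matrix with rows $a_{j,m}^*$. The orthogonal projection onto that subspace has entries
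\begin{equation}\label{eq:TT}
T_i^*T_j=\delta_{ij}-\tfrac13\sigma_i\sigma_j .
\end{equation}

The ground states have $n=-1$ and, up to normalization,
$$F_0=r^\gamma e^{-\nu r},\qquad G_0=-\frac{\nu}{1+\gamma}F_0 .$$
Thus the matrix $\xi_\e(y)^*\phi(y)$ is a constant multiple of $(FF_0+GG_0)\,y\cdot T/|y|^3$. It contains only spherical harmonics of degree one, so the multipole expansion of $W$ gives
\begin{equation}\label{eq:dip}
\la\xi_\e,W'\phi\ra_y=d(\e)\,\frac{x\cdot T}{|x|^3}+O(e^{-\nu|x|/2})\qquad\text{as }|x|\to\infty .
\end{equation}
Here $d(\e)$ is a nonzero constant times $\int_0^\infty r(FF_0+GG_0)\,dr$.

\begin{lem}\label{lem:dip}
If $1<\e\leq2+\gamma$, then $d(\e)\neq0$.
\end{lem}

\begin{proof}
By \eqref{eq:rad},
$$(FG_0-GF_0)'=\frac{FG_0+GF_0}r+(\e-\gamma)(FF_0+GG_0).$$
Multiplying by $r$ and integrating, we find $(\e-\gamma)\int r(FF_0+GG_0)=-2\int FG_0$. So we have to show that $\int_0^\infty Fr^\gamma e^{-\nu r}dr\neq0$.

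Put $\gamma'=\sqrt{4-\nu^2}$ and $q=\nu/(2+\gamma')$. Note that $p:=\gamma'-1-\gamma>0$ and $q\nu=2-\gamma'$. For $s>0$ let $\hat F(s)$ and $\hat G(s)$ be the Laplace transforms of $r^{\gamma'-1}F$ and $r^{\gamma'-1}G$, and let $Y=(2+\gamma')\hat F+\nu\hat G$. The system \eqref{eq:rad} becomes
$$s\hat F'-(\e+1)\hat G'=-Y,\qquad (\e-1)\hat F'+s\hat G'=qY .$$
Therefore
$$\hat F'=\frac{(\e+1)q-s}{s^2+\e^2-1}\,Y,\qquad \hat G'=\frac{qs+\e-1}{s^2+\e^2-1}\,Y .$$
It follows that $Y$ solves a homogeneous first order linear equation. It is not identically zero, since otherwise $\hat F$ and $\hat G$ would be constant and hence zero. So $Y$ has no zeros.

Now $(\e+1)q<\nu$, because $\e+1\leq3+\gamma<2+\gamma'$. Thus $\hat F$ is strictly monotone on $[\nu,\infty)$. As it tends to zero, it has a constant sign there. Consequently
$$\int_0^\infty Fr^\gamma e^{-\nu r}dr=\frac1{\Gamma(p)}\int_0^\infty s^{p-1}\hat F(\nu+s)\,ds\neq0 .\qedhere$$
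\end{proof}

In what follows $\chi_\e$ denotes the regular solution of $(h+\kappa/|x|-\e)\chi=0$ in some partial wave. The next proposition is the obstruction described in the introduction. It does not require $\kappa$ to be small.

\begin{pro}\label{pro:obs}
Let $N=2$, $0<\nu-\kappa<\sqrt3/2$ and $\gamma\leq\lambda<1$. Suppose that $H_\kappa\psi=E\psi$ with $E=\gamma+\lambda$, and that \eqref{eq:tail} and \eqref{eq:rest} hold. Assume that, in every partial wave,
\begin{equation}\label{eq:orth}
\la\chi_\e\otimes\xi_{E-\e},W'\psi\ra=0
\end{equation}
for all $\e$ in a nonempty open subinterval of $(-1,-\lambda)$. Then $u_\infty=0$.
\end{pro}

\begin{proof}
On $(-1,-\lambda)$ we have $k(\e)<k$ and $E-\e>3\gamma>1$. So the left side of \eqref{eq:orth} is analytic there, and vanishes identically. We compute its singularity at $\e=-\lambda$.

Let $\mathcal E$ be the space of functions $e(x)$ with $|x|\jx^{2-\mu}e^{k|x|}e(x)\in L^2$. Let $U(x)$ be smooth, equal to $0$ for $|x|<1$ and to $x\cdot T/|x|^3$ for $|x|>2$. By \eqref{eq:multi}, \eqref{eq:rest} and \eqref{eq:dip},
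$$\la\xi_{E-\e},W'\psi\ra_y-d(E-\e)Uu\in\mathcal E,$$
and this function extends analytically, with values in $\mathcal E$, to a complex neighborhood of $\e=-\lambda$. In the same way, using Newton's theorem,
$$f:=(h+\kappa/|x|-\lambda)u=-\kappa\la\phi,W'\psi\ra_y\in\mathcal E .$$
Integration by parts gives
$$(\e-\lambda)\la\chi_\e,Uu\ra=\la\chi_\e,g+Uf\ra,\qquad g=-i\sum_j(\alpha_j\otimes\partial_jU)u .$$
Multiplying \eqref{eq:orth} by $\e-\lambda$, we therefore obtain
\begin{equation}\label{eq:zero}
\la\chi_\e,\ d(E-\e)g+e_\e\ra=0
\end{equation}
for $\e$ slightly below $-\lambda$, where $e_\e\in\mathcal E$ is analytic near $-\lambda$.

By \eqref{eq:tail}, $g=e^{-kr}r^{\mu-4}(g_\infty(\omega)+o(1))$. The asymptotics of the regular solution and Cauchy's estimates give, for $j\leq3$,
$$\partial_\e^j\chi_\e=e^{k(\e)r}r^{j-\mu(\e)-1}\big(k'(\e)^j\chi_{\e,\infty}(\omega)+o(1)\big)\qquad(r\to\infty),$$
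uniformly for $\e$ near $-\lambda$. Put $\rho=k-k(\e)>0$ and $s=\mu-\mu(\e)$. As $\e\uparrow-\lambda$ we have $\rho\to0$ and $s\to2\mu>0$.

Differentiate \eqref{eq:zero} three times. The region $|x|<2$ contributes $O(1)$, since $\partial_\e^j\chi_\e/|x|$ is locally square integrable. By the Cauchy--Schwarz inequality, the other terms containing $e_\e$ are $O(\rho^{-s-1/2})$. What remains is
$$\int_2^\infty e^{-\rho r}r^s\Big(k'(\e)^3d(E-\e)\int_{S^2}\chi_{\e,\infty}^*g_\infty\,d\omega+o(1)\Big)dr,$$
where $o(1)$ refers to $r\to\infty$ and is uniform in $\e$. Multiply by $\rho^{s+1}$ and let $\e\uparrow-\lambda$. We have $k'(-\lambda)=\lambda/k\neq0$, and $d(\gamma+2\lambda)\neq0$ by Lemma \ref{lem:dip}. Hence
\begin{equation}\label{eq:sphere}
\int_{S^2}\chi_{-\lambda,\infty}^*\,g_\infty\,d\omega=0 .
\end{equation}

The number $-\lambda$ is not an eigenvalue of $h+\kappa/|x|$. Therefore $\chi_{-\lambda,\infty}$ is a nonzero multiple of $(it\,\sigma\cdot\omega\,\Omega,\ \Omega)$, where $\Omega$ runs through all spinor harmonics as the partial wave varies. By \eqref{eq:tail},
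$$(it\,\sigma\cdot\omega\,\Omega,\ \Omega)^*\alpha_ju_\infty=\Omega^*\big(\sigma_j+t^2(\sigma\cdot\omega)\sigma_j(\sigma\cdot\omega)\big)\zeta .$$
As the spinor harmonics are complete, \eqref{eq:sphere} gives an equation at each point $\omega$. Choose coordinates in which $\omega=(0,0,1)$. Then $\nabla U=r^{-3}(T_1,T_2,-2T_3)$, and the equation reads
$$\sum_jc_j(\sigma_j\otimes T_j)\zeta(\omega)=0,\qquad c_1=c_2=1-t^2,\quad c_3=-2(1+t^2).$$
By \eqref{eq:TT}, the squared norm of the left side is
$$\sum_jc_j^2\,|\zeta|^2-\frac13\Big|\sum_jc_j(\sigma_j\otimes\sigma_j)\zeta\Big|^2 .$$
Here $\sum c_j^2=6+4t^2+6t^4$. The eigenvalues of $\sum c_j\sigma_j\otimes\sigma_j$ are $4$, $4t^2$ and $-2(1+t^2)$, and they have modulus at most $4$ because $t<1$. The squared norm is thus at least $\frac23|\zeta|^2$, and $\zeta=0$.
\end{proof}

We are ready for the two main results.

\begin{thm}\label{thm:N}
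Let $0<\nu<\sqrt3/2$, $N\geq2$, and let $I\subset(N-2,\Sigma_N)$ be compact. There is $\kappa_*>0$ such that $H_\kappa$ has no eigenvalue in $I$ for $0<|\kappa|<\kappa_*$.
\end{thm}

\begin{proof}
Suppose that $H_{\kappa_l}\psi_l=E_l\psi_l$, where $\psi_l\neq0$, $0\neq\kappa_l\to0$ and $I\ni E_l\to E$. Let $\Psi_l^\pm=(\psi_l)_{\pm i\tau_0/2}$, and normalize so that $\|\Psi_l^+\|+\|\Psi_l^-\|=1$.

Apply \eqref{eq:b} with $K=e^{-|X|}$ to $e^{\min(a|X|,n)}\Psi_l^\pm$, where $a>0$ is small, and let $n\to\infty$. This gives $\|e^{a|X|}\Psi_l^\pm\|\leq C$, and hence $\|e^{a|X|}\psi_l\|\leq C$ by Lemma \ref{lem:PL}. Pass to weak limits $\psi$ and $\Psi^\pm$. The graph of a closed operator is weakly closed, so $\Psi^\pm=\psi_{\pm i\tau_0/2}$. By \eqref{eq:b} with a compact injective $K$, one of $\Psi^\pm$ is nonzero. Thus $\psi\neq0$ and $H_0\psi=E\psi$.

It follows that $\psi$ is a finite linear combination of Slater determinants of eigenfunctions of $h$, each of total energy $E<\Sigma_N$. Each of them contains a ground state of $h$. Otherwise we could replace two of its one-electron energies by $\gamma$ and $1$, and $2\lambda_2>1+\gamma$ would give $E>\Sigma_N$. So there is a product $\Theta(x_3,\dots,x_N)$ of eigenfunctions, of total energy $E_\Theta$, such that the partial inner product $\widetilde\psi(x,y)=\la\Theta,\psi\ra$ satisfies $\Pi_y\widetilde\psi\neq0$. For $N=2$ we take $\Theta=1$ and $E_\Theta=0$.

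The function $u=\la\phi,\widetilde\psi\ra_y$ is a nonzero eigenfunction of $h$, with eigenvalue $\lambda=E-E_\Theta-\gamma\in[\gamma,1)$. It satisfies \eqref{eq:tail} with $\kappa=0$ and $u_\infty\neq0$. Since $\gamma+\lambda<2\lambda_2$, the function $(1-\Pi_y)\widetilde\psi$ lies in the range of $\Pi_x$. It vanishes if $\lambda=\gamma$, and otherwise $k<\nu$. In both cases \eqref{eq:rest} holds.

Take $\chi_\e$ with $\kappa=0$, and $\e>-1$ so close to $-1$ that $k(\e)$ is less than $a$ and less than the decay rates of the eigenfunctions occurring in $\psi$. The function
$$\Phi_l=\chi_\e\otimes\xi_{E_l-E_\Theta-\e}\otimes\Theta$$
solves $(H_0-E_l)\Phi_l=0$, and $e^{-a|X|}\Phi_l$ converges in $H^1$ to the corresponding function $e^{-a|X|}\Phi$. Testing the equation for $\psi_l$ against cut-offs of $\Phi_l$ gives $\kappa_l\la W\Phi_l,\psi_l\ra=0$. Since $\kappa_l\neq0$, we get $\la W\Phi,\psi\ra=0$ in the limit.

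Both $\chi_\e$ and $\xi_{E-E_\Theta-\e}$ are orthogonal to the eigenfunctions occurring in $\psi$. So only the term $|x_1-x_2|^{-1}$ of $W$ contributes, and subtracting $|x_1|^{-1}$ from it changes nothing. Thus $\widetilde\psi$ satisfies \eqref{eq:orth} with $\kappa=0$. Proposition \ref{pro:obs} gives $u_\infty=0$, a contradiction.
\end{proof}

To reach the ionization threshold we need a Carleman estimate of a standard kind, uniform in the angular momentum.

\begin{lem}\label{lem:Carl}
Let $a>0$. For all $m\in\C$ with $|m|\leq a^2/2$ and all $v\in C_c^\infty(\{|x|>1\})$,
$$\||x|^{-1/2}e^{a|x|}v\|\leq C_a\|e^{a|x|}(-\Delta+m)v\| .$$
\end{lem}

\begin{proof}
We may assume that $v=r^{-1}e^{-ar}w(r)Y(\omega)$, where $Y$ is a normalized spherical harmonic with eigenvalue $\Lambda\geq0$. The norm on the right is $\|(S_1+S_2)w\|$, where
$$S_1=-\partial_r^2+\Lambda r^{-2}-a^2+\Re m,\qquad S_2=2a\partial_r+i\,\Im m .$$
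Integration by parts gives
$$\|(S_1+S_2)w\|^2=\|S_1w\|^2+\|S_2w\|^2+4a\Lambda\int\frac{|w|^2}{r^3}.$$
Pairing $S_1w$ with $w/r$, we get
$$\frac{a^2}2\int\frac{|w|^2}r\leq\int\frac{|w'|^2}r+\Lambda\int\frac{|w|^2}{r^3}+\|S_1w\|\,\|w/r\| .$$
Since $|w'|^2\leq|S_2w|^2/(2a^2)+a^2|w|^2/8$ and $r>1$, the lemma follows.
\end{proof}

\begin{thm}\label{thm:two}
Let $0<\nu<\sqrt3/2$, $N=2$ and $E_0>0$. There is $\kappa_*>0$ such that, for $0<|\kappa|<\kappa_*$, the operator $H_\kappa$ has no eigenvalue in $[E_0,\,1+\sqrt{1-\nu^2})$.
\end{thm}

\begin{proof}
In view of Theorem \ref{thm:N}, it is enough to exclude a sequence of eigenvalues $E_l<1+\gamma$ of $H_{\kappa_l}$ with $E_l\to1+\gamma$ and $0\neq\kappa_l\to0$. By rotation invariance we may choose eigenfunctions of definite total angular momentum, which may depend on $l$. We take $l$ large and drop it from the notation. The constants below are independent of $l$.

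Proposition \ref{pro:tail} gives \eqref{eq:tail} and \eqref{eq:rest}. For $-1<\e<-\lambda$, the function $\Phi=\chi_\e\otimes\xi_{E-\e}$ satisfies $(H_\kappa-E)\Phi=\kappa W'\Phi$, and it grows more slowly than $\psi$ decays. Testing the equation for $\psi$ against cut-offs of $\Phi$ and dividing by $\kappa$, we obtain \eqref{eq:orth}. Hence $u_\infty=0$ by Proposition \ref{pro:obs}. By Proposition \ref{pro:tail}, $u^z=O(e^{-\delta|x|/2})$ for $z=e^{i\tau_1}$.

We now turn this decay into a uniform bound. Put $a=\delta/4$ and $F=(D+z(\beta-\lambda))u^z$. Use \eqref{eq:u} and \eqref{eq:wt} in $|x|>1$, and \eqref{eq:proj}, \eqref{eq:H1} and Hardy's inequality in $|x|<1$. This gives
$$\|e^{a|x|}F\|\leq C\|\jx^{-1}e^{a|x|}u^z\|<\infty .$$
The operator $R=(D+z\beta)^{-1}$ is convolution with $(D+z\beta)e^{-z|x|}/(4\pi|x|)$. It maps $H^j$ to $H^{j+1}$, also with the weight $e^{a|x|}$. The function $v=Ru^z$ satisfies
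$$(-\Delta+z^2k^2)v=F+z\lambda RF,\qquad u^z=z\lambda v+RF .$$
We have $k^2\leq a^2/2$. By density, Lemma \ref{lem:Carl} applies to $v$ multiplied by a cut-off which vanishes near the unit ball. Since $\|v\|_{H^1}\leq C\|u^z\|$, we get
$$\|\jx^{-1/2}e^{a|x|}u^z\|\leq C\|\jx^{-1}e^{a|x|}u^z\| .$$
Outside a fixed ball the right side can be absorbed by the left. Therefore $\|u^z\|\leq C\|u^z\|_{L^2(|x|<C)}$.

Normalize $\|u^z\|=1$. By \eqref{eq:H1} and Rellich's theorem, a subsequence converges weakly in $H^1$ to some $u_*\neq0$. Passing to the limit in \eqref{eq:proj}, we find
$$\big(D-\nu/|x|+z(\beta-1)\big)u_*=0 .$$
Pair this equation with $u_*$ and take the imaginary part. It follows that $\beta u_*=u_*$, and then $Du_*=\nu u_*/|x|$. The two sides lie in opposite eigenspaces of $\beta$, so $u_*=0$. This contradiction completes the proof.
\end{proof}

\section{Some Examples}\label{sec:ex}

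\subsection{Helium-like ions}
For $N=2$ the eigenvalues of $H_0$ below $\Sigma_2$ are the numbers $\gamma+\lambda_j$, $j\geq1$. They lie in $(1,1+\gamma)$ and accumulate at $1+\gamma$. By Theorem \ref{thm:two}, a single bound on $|\kappa|$ removes all of them. This happens for both signs of $\kappa$, so a weak attraction between the electrons also destroys every one of these states.

\subsection{Up to ten electrons}
The ten lowest eigenvalues of $h$ are $\gamma$ (twice), $\lambda_2$ (four times) and $\sqrt{1-\nu^2/4}$ (four times). For $N\leq10$ and $\nu<\sqrt3/2$, every eigenvalue $E$ of $H_0$ therefore satisfies
$$N-E<2\Big(1-\frac12\Big)+4\Big(1-\frac{\sqrt3}2\Big)+4\Big(1-\frac{\sqrt{13}}4\Big)<2 .$$
So Theorem \ref{thm:N} applies to a neighborhood of each level below $\Sigma_N$, including the lowest one. For arbitrary $N$ the same is true whenever $N(1-\gamma)<2$.

\begin{remark}
(i) We have neither used nor proved self-adjointness of $H_\kappa$. The theorems apply to every self-adjoint realization whose eigenfunctions have finite potential energy. They also apply to the closure of $H_\kappa$ on antisymmetric test functions, and hence to the unique realization whenever that operator is essentially self-adjoint.

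(ii) Smallness of $\kappa$ is used to obtain the tail \eqref{eq:tail}, \eqref{eq:rest} and to show that it cannot vanish. For any $\kappa\neq0$ with $0<\nu-\kappa<\sqrt3/2$, Proposition \ref{pro:obs} excludes two-electron eigenfunctions with energy in $[2\gamma,1+\gamma)$ which have such a tail with $u_\infty\neq0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHS} S. Agmon, I. Herbst and E. Skibsted, \emph{Perturbation of embedded eigenvalues in the generalized $N$-body problem}, Comm. Math. Phys. 122 (1989), 411--438.

\bibitem{A} N. Arrizabalaga, \emph{Distinguished self-adjoint extensions of Dirac operators via Hardy-Dirac inequalities}, J. Math. Phys. 52 (2011), 092301.

\bibitem{BR} G. E. Brown and D. G. Ravenhall, \emph{On the interaction of two electrons}, Proc. Roy. Soc. London Ser. A 208 (1951), 552--559.

\bibitem{CT} J. M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.

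\bibitem{DO} D.-A. Deckert and M. Oelker, \emph{Distinguished self-adjoint extension of the two-body Dirac operator with Coulomb interaction}, Ann. Henri Poincar\'e 20 (2019), 2407--2445.

\bibitem{De} J. Derezi\'nski, \emph{Open problems about many-body Dirac operators}, IAMP News Bulletin, January 2012.

\bibitem{EL} M. J. Esteban and M. Loss, \emph{Self-adjointness for Dirac operators via Hardy-Dirac inequalities}, J. Math. Phys. 48 (2007), 112107.

\bibitem{KW} M. Klaus and R. W\"ust, \emph{Characterization and uniqueness of distinguished self-adjoint extensions of Dirac operators}, Comm. Math. Phys. 64 (1979), 171--176.

\bibitem{LR} J. J. Landgren and P. A. Rejto, \emph{An application of the maximum principle to the study of essential selfadjointness of Dirac operators. I}, J. Math. Phys. 20 (1979), 2204--2211.

\bibitem{MS} O. Matte and E. Stockmeyer, \emph{Spectral theory of no-pair Hamiltonians}, Rev. Math. Phys. 22 (2010), 1--53.

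\bibitem{MW} J. S. M{\o}ller and M. Westrich, \emph{Regularity of eigenstates in regular Mourre theory}, J. Funct. Anal. 260 (2011), 852--878.

\bibitem{M} E. Mourre, \emph{Absence of singular continuous spectrum for certain self-adjoint operators}, Comm. Math. Phys. 78 (1981), 391--408.

\bibitem{N} G. Nenciu, \emph{Self-adjointness and invariance of the essential spectrum for Dirac operators defined as quadratic forms}, Comm. Math. Phys. 48 (1976), 235--247.

\bibitem{OKY} T. Okaji, H. Kalf and O. Yamada, \emph{Spectral problems about many-body Dirac operators mentioned by Derezi\'nski}, RIMS K\^oky\^uroku Bessatsu B45 (2014).

\bibitem{PBK} G. Pestka, M. Bylicki and J. Karwowski, \emph{Application of the complex-coordinate rotation to the relativistic Hylleraas-CI method: a case study}, J. Phys. B 39 (2006), 2979--2987.

\bibitem{Si} B. Simon, \emph{Resonances in $n$-body quantum systems with dilatation analytic potentials and the foundations of time-dependent perturbation theory}, Ann. of Math. 97 (1973), 247--274.

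\bibitem{Su} J. Sucher, \emph{Foundations of the relativistic theory of many-electron atoms}, Phys. Rev. A 22 (1980), 348--362.

\bibitem{T} B. Thaller, \emph{The Dirac Equation}, Springer, Berlin, 1992.

\bibitem{W} R. W\"ust, \emph{Distinguished self-adjoint extensions of Dirac operators constructed by means of cut-off potentials}, Math. Z. 141 (1975), 93--98.

\end{thebibliography}

\end{document}
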